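\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Inf}{\operatorname{Inf}}

\title{Approximating Independent Sets Using Biclique Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how large an independent set can be found in a graph whose edges are covered by bicliques, with at most $D$ bicliques at each vertex. If such a graph has $N$ vertices and an independent set of size $N/k$, then for fixed $k>2$ a randomized polynomial time algorithm finds one of size $N/\widetilde O(D^{k-2})$. The algorithm is not given the cover, and the degrees are unrestricted. The exponent $k-2$ is optimal under the Unique Games Conjecture.

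These graphs include the FGLSS graph of every PCP that reads $D$ bits. We deduce that a PCP with $f$ free bits and constant completeness is trivial if its soundness is below $D^{-C2^f}$. As a result, the usual route from PCPs with few queries to hardness of independent set cannot give a factor larger than $N/2^{\Omega(\sqrt{\log N\log\log N})}$. We do not improve the approximation ratio for general graphs.
\end{abstract}

\section{Introduction}

How much of a large independent set can be recovered efficiently? We write $G=(V,E)$ for a simple graph, $N$ for its number of vertices, and $\alpha(G)$ for its independence number. The logarithm $\log$ is to base two.

\paragraph{General graphs.}
Lovett~\cite{lovett} recently approximated $\alpha(G)$ within $N/2^{\Omega((\log N)^{1/3})}$ in quasi-polynomial time. He asked to narrow the gap to the hardness factor $N/2^{(\log N)^{3/4+\eps}}$ of Khot and Ponnuswami~\cite{kp}. Two candidates for the truth have long been around. One is $N/2^{O(\sqrt{\log N})}$, suggested by Feige's examples for the theta function~\cite{feige} and studied by Srinivasan~\cite{srinivasan}. The other is $N/2^{O(\sqrt{\log N\log\log N})}$, the Lasserre gap of Tulsiani~\cite{tulsiani}.

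The first candidate is tied to graphs with a linear-size independent set. If it is hard to tell $\alpha(G)\ge N/k$ from $\alpha(G)\le N^{1-\eps}$, for some constants $k$ and $\eps$, then graph products give hardness $N/2^{O(\sqrt{\log N})}$. So an algorithm that beats this ratio must in particular distinguish density $1/k$ from density $N^{-\eps}$. Under the promise $\alpha(G)\ge N/k$, the algorithm of Alon and Kahale~\cite{ak} finds about $N^{3/(k+1)}$ independent vertices, and Lovett's finds $N^{\Omega(1/\log^2k)}$.

Our aim was to find $N^{1-o(1)}$ independent vertices in every such graph. We fall short of that. We achieve it, with an optimal bound, for a class that contains the graphs built from PCPs with $N^{o(1)}$ queries.

\paragraph{Graphs covered by bicliques.}
A \emph{biclique} in $G$ is a pair $(L,R)$ of disjoint nonempty vertex sets such that every vertex of $L$ is adjacent to every vertex of $R$. We say that $G$ has \emph{load at most $D$} if some family of bicliques covers all its edges and uses each vertex at most $D$ times. This parameter is also called the bipartite degree~\cite{fh}, or the local biclique cover number. It is at most the maximum degree, and it does not increase in induced subgraphs.

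The main example is the \emph{conflict graph} of a list of partial Boolean assignments, where two assignments are adjacent if they disagree on a variable~\cite{fglss}. Each variable defines one biclique. If every assignment sets at most $D$ variables, then the load is at most $D$, even when the degrees are linear in $N$.

\begin{theorem}[Independent sets under bounded load]\label{thm:main}
There are an absolute constant $c>0$ and a randomized polynomial time algorithm with the following guarantee. Let $k\ge2$ be real and $D\ge1$. Suppose that $\alpha(G)\ge N/k$ and that $G$ has load at most $D$. Given only $G$ and $k$, the algorithm finds with high probability an independent set of size at least
\[
  \frac{cN}{k^{5/2}\,(\ln 4D)^{3/2}\,(4D)^{k-2}}.
\]
\end{theorem}

The output has size $N^{1-o(1)}$ whenever $k\log(4D)=o(\log N)$. This covers constant density with load $N^{o(1)}$. It also covers density $\omega(\log\log N/\log N)$ with polylogarithmic load. For fixed $k$, the dependence on $D$ cannot be improved beyond logarithmic factors.

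\begin{theorem}[The exponent is optimal]\label{thm:hard}
Assume the Unique Games Conjecture. For every real $k>2$ and every sufficiently large constant $D$, it is NP-hard to distinguish, among conflict graphs of assignments to at most $D$ variables each, between
\[
  \alpha(G)\ge\frac Nk
  \qquad\text{and}\qquad
  \alpha(G)\le C_k\left(\frac{(\ln D)^{3/2}}{D}\right)^{k-2}N .
\]
Here $C_k$ depends only on $k$.
\end{theorem}

An independent set in a conflict graph is a set of conjunctions that can be satisfied together. The two theorems therefore also describe Max-$D$-AND. On instances of constant value $\delta<1/2$, the best value attainable in polynomial time is $D^{2-1/\delta}$ up to powers of $\log D$, assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

\paragraph{Rounding vector colorings.}
For $\kappa>2$, a \emph{vector $\kappa$-coloring} assigns a unit vector $z_v$ to each vertex so that $\ip{z_u}{z_v}\le-1/(\kappa-1)$ on every edge. Our main technical theorem rounds such a coloring.

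\begin{theorem}[Rounding under bounded load]\label{thm:round}
Let $H$ be an $n$-vertex graph of load at most $D$, and let $\kappa\ge2+1/\ln(4D)$. Given $H$, $\kappa$ and a vector $\kappa$-coloring, a randomized polynomial time algorithm finds with high probability an independent set of size at least
\[
  \frac{n}{16\sqrt{\kappa\ln(4D)}\,(4D)^{\kappa-2}}.
\]
\end{theorem}

Removing such sets repeatedly colors a $k$-colorable graph of load $D$ with $O(\sqrt{k\log 4D}\,(4D)^{k-2}\log N)$ colors, for $k\ge3$. For $3$-colorable graphs this is $O(D\sqrt{\log 4D}\log N)$.

Theorem~\ref{thm:main} follows by restricting to the vertices of large weight in the theta relaxation, as in~\cite{ak}. We follow the usual convention of computing with exact SDP solutions and exact Gaussians. Finite precision affects only the constant $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:round}]
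The load is less than $N$, so the algorithm can try all values of $D$ and keep its best output. The Lov\'asz number $\vartheta(G)\ge\alpha(G)$ is the maximum of $\sum_vp_v$ over a unit vector $x_0$ and vectors $(x_v)_{v\in V}$ such that
\[
  p_v=\|x_v\|^2=\ip{x_v}{x_0},\qquad \ip{x_u}{x_v}=0\quad\text{for }uv\in E.
\]
Compute an optimal solution. Each $p_v$ lies in $[0,1]$. Put $\kappa=k+1/\ln(4D)$ and $X=\{v:p_v\ge1/\kappa\}$. Since $N/k\le\sum_vp_v\le|X|+N/\kappa$,
\[
  |X|\ge\frac{N}{k\kappa\ln(4D)}.
\]
If $p_v=1$, then $x_v=x_0$ and $v$ has no neighbor in $X$; give it any unit vector $z_v$. For the other $v\in X$, let $z_v=(x_v-p_vx_0)/\sqrt{p_v(1-p_v)}$. These are unit vectors, and on an edge of $G[X]$,
\[
  \ip{z_u}{z_v}=-\sqrt{\frac{p_up_v}{(1-p_u)(1-p_v)}}\le-\frac1{\kappa-1}.
\]
Apply Theorem~\ref{thm:round} to $G[X]$. The bound follows because $\kappa\le3k/2$ and $(4D)^{\kappa-2}=e(4D)^{k-2}$.
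\end{proof}

This proof uses only the hypothesis $\vartheta(G)\ge N/k$. Hence there is an absolute constant $C_0$ such that, for every $k\ge2$ and every graph of load at most $D$,
\begin{equation}\label{eq:theta}
  \vartheta(G)\ge N/k\quad\Longrightarrow\quad\alpha(G)\ge(C_0D)^{-k}N.
\end{equation}

\subsection{Proof overview}

\paragraph{A known cover.}
Suppose that each biclique chooses one of its two sides. The vertices chosen by all of their bicliques form an independent set. Independent fair choices keep a vertex with probability as small as $2^{-D}$, so we correlate the choices through the vector coloring.

The two sides of a biclique are separated by a hyperplane with a margin that depends only on $\kappa$. We draw one Gaussian vector $g$, and each biclique chooses by testing $g$ against its hyperplane. If $g$ has a large projection on $z_v$, then each biclique at $v$ is very likely to choose the side of $v$. The union bound is over $D$ bicliques, however many neighbors $v$ has.

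\paragraph{An unknown cover.}
Let $U$ be the set of vertices on which $g$ has a large projection. This set is defined without the cover. The argument above shows that $G[U]$ has a small vertex cover, namely the vertices rejected by one of their bicliques. Deleting a maximal matching therefore leaves most of $U$. The bicliques appear only in the analysis.

\paragraph{Optimality.}
Take $D$ unbiased bits that are all forced to be true with probability about $1/k$, and are otherwise independent. We use them in a dictatorship test that accepts when all $D$ answers are true. Dictators pass with probability about $1/k$. Functions with small influences pass with probability at most about $D^{2-k}$.

\subsection{Related work}

The tools are standard. What is new, to our knowledge, is that the load can replace the degree in the analysis, and the exact exponent that results.

\paragraph{Gaussian rounding.}
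The threshold rounding is that of Karger, Motwani and Sudan~\cite{kms}, whose guarantee is $\widetilde O(\Delta^{1-2/k})$ colors for maximum degree $\Delta$. The version that deletes a matching is used by Arora, Chlamt\'a\v c and Charikar~\cite{acc}. Recent work refines this approach for general $3$-colorable graphs and reaches $O(N^{0.1537})$ colors~\cite{dkyy}. Our bound is better when the load is small enough, and says nothing when it is large.

\paragraph{Conjunctions of large arity.}
Charikar, Makarychev and Makarychev~\cite{cmm} approximate Max-$D$-AND within $\Omega(D/2^D)$ by Gaussian rounding. Their analysis uses the fact that the vector of a conjunction correlates with each of its literals, which is the closest precedent for our argument. Bakshi~\cite{bakshi} and Makarychev~\cite{makarychev} recently sharpened that ratio. These works concern the worst-case ratio, while we study instances of large value and graphs given without a representation.

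\paragraph{Free bits and hardness.}
Free bits were studied systematically by Bellare, Goldreich and Sudan~\cite{bgs}, and underlie H\aa stad's hardness theorem~\cite{hastad}. Samorodnitsky and Trevisan~\cite{st}, under the Unique Games Conjecture, and Chan~\cite{chan}, unconditionally, obtain soundness doubly exponentially small in the number of free bits. Corollary~\ref{cor:pcp} shows that this dependence is the right one. Our reduction follows the template of~\cite{kkmo,am} and relies on a Gaussian bound of Mossel~\cite{mossel}.

\subsection{Open problems}

The main problem is to remove the assumption on the load. Given any graph with $\alpha(G)\ge N/k$, can one find $N^{1-o(1)}$ independent vertices in quasi-polynomial time? A second problem concerns lower densities. Can conflict graphs of polylogarithmic load be approximated within $N/2^{\Omega(\sqrt{\log N\log\log N})}$? Corollary~\ref{cor:barrier} rules out one way of proving that they cannot, but does not give such an algorithm.

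\paragraph{Paper organization.}
Section~\ref{sec:round} contains the rounding analysis and Section~\ref{sec:hard} the matching hardness. Section~\ref{sec:pcp} derives the consequences for PCPs.

\section{Rounding without knowing the cover}\label{sec:round}

\paragraph{Notation and Gaussian estimates.}
Let $Q(x)=\Pr[Z\ge x]$ for a standard Gaussian $Z$. We use the standard bounds
\begin{equation}\label{eq:tails}
  Q(x)\le\tfrac12e^{-x^2/2}\ \ (x\ge0),\qquad
  Q(x)\ge\frac{e^{-x^2/2}}{4x}\ \ (x\ge\sqrt2),\qquad
  Q(x+y)\le e^{-xy}Q(x)\ \ (x,y\ge0).
\end{equation}
In this section $\lambda=1/\sqrt{\kappa-2}$, and
\[
  \psi(a)=a-\lambda\sqrt{1-a^2}\qquad(0\le a\le1).
\]
The function $\psi$ is increasing and convex, and it vanishes at $1/\sqrt{\kappa-1}$.

\subsection{Separating the two sides of a biclique}

\begin{lemma}[One direction per biclique]\label{lem:separate}
Let $(L,R)$ be a biclique in a graph with a vector $\kappa$-coloring $(z_v)$. There are a unit vector $y$ and a real number $m$ such that
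\begin{align*}
  \ip{y}{z_u}\ge0\quad&\text{and}\quad\psi(\ip{y}{z_u})\ge m &&\text{for all }u\in L,\\
  \ip{-y}{z_v}\ge0\quad&\text{and}\quad\psi(\ip{-y}{z_v})\ge-m &&\text{for all }v\in R.
\end{align*}
\end{lemma}

\begin{proof}
Choose a closest pair of points $p\in\operatorname{conv}\{z_u:u\in L\}$ and $q\in\operatorname{conv}\{z_v:v\in R\}$. All pairs in $L\times R$ are edges, so $\ip pq\le-1/(\kappa-1)$ by bilinearity. Thus
\[
  \|p-q\|^2=\|p+q\|^2-4\ip pq\ge\frac4{\kappa-1}.
\]
Let $y=(p-q)/\|p-q\|$, $a_L=\ip yp$ and $a_R=\ip{-y}q$. Both numbers lie in $(0,1]$, because $\ip pq<0$ and $\|p\|,\|q\|\le1$. Their sum is $\|p-q\|\ge2/\sqrt{\kappa-1}$. Convexity and monotonicity give
\[
  \psi(a_L)+\psi(a_R)\ge2\psi\Bigl(\frac{a_L+a_R}2\Bigr)\ge0.
\]
Since $(p,q)$ is a closest pair, $\ip y{z_u}\ge a_L$ for $u\in L$ and $\ip{-y}{z_v}\ge a_R$ for $v\in R$. The lemma follows with $m=\psi(a_L)$.
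\end{proof}

\subsection{A Gaussian cap has a small vertex cover}

\begin{lemma}[Few rejected vertices]\label{lem:cover}
In the setting of Theorem~\ref{thm:round}, let $t=\sqrt{2(\kappa-2)\ln(4D)}$. Draw a standard Gaussian vector $g$, and let $U=\{v:\ip g{z_v}\ge t\}$. Then $H[U]$ has a vertex cover $B$, depending on $g$, with $\E|B|\le nQ(t)/8$.
\end{lemma}

\begin{proof}
Fix a biclique cover of load at most $D$. For each biclique $(L,R)$ in it, take $(y,m)$ from Lemma~\ref{lem:separate}. The biclique \emph{rejects} the vertices of $L$ if $\ip gy<tm$, and the vertices of $R$ if $\ip gy>tm$. Almost surely one of these occurs. Let $B$ consist of the vertices of $U$ that some biclique rejects. Every edge joins the two sides of a biclique, so $B$ covers the edges of $H[U]$.

Fix a biclique $(L,R)$ and a vertex $u\in L$, and let $a=\ip y{z_u}\ge0$. We can write
\[
  \ip gy=a\ip g{z_u}+\sqrt{1-a^2}\,Z,
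\]
where $Z$ is a standard Gaussian independent of $\ip g{z_u}$. If $u\in U$, then $\psi(a)\ge m$ gives
\[
  \ip gy\ge at+\sqrt{1-a^2}\,Z\ge tm+\sqrt{1-a^2}\,(\lambda t+Z).
\]
So this biclique can reject $u$ only if $Z<-\lambda t$. Conditioned on $u\in U$, that has probability
\[
  Q(\lambda t)\le\tfrac12e^{-\ln(4D)}=\frac1{8D}.
\]
The same calculation with $(-y,-m)$ applies to a vertex of $R$. Each vertex lies in at most $D$ bicliques, so $\Pr[v\in B]\le\Pr[v\in U]/8=Q(t)/8$ for every $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We may again try every $D\le n$ for which $\kappa\ge2+1/\ln(4D)$; a larger $D$ only lowers the guarantee, and the least admissible value of $D$ is tried in any case. Sample $U$ as in Lemma~\ref{lem:cover}. Find a maximal matching in $H[U]$ and delete its endpoints. The remaining set $I$ is independent. A matching has at most $|B|$ edges, so $|I|\ge|U|-2|B|$.

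The assumption on $\kappa$ gives $t\ge\sqrt2$. By~\eqref{eq:tails},
\[
  \E|I|\ge\frac34nQ(t)\ge\frac{3n}{16t\,(4D)^{\kappa-2}}=:\mu.
\]
If $\mu\le2$, a single vertex has size at least $\mu/2$. Otherwise, since $|I|\le n$, each trial gives $|I|\ge\mu/2$ with probability at least $\mu/(2n)\ge1/n$. The best of $n^2$ trials then has size at least $\mu/2$, except with probability $e^{-n}$. Finally, $t\le\sqrt{2\kappa\ln(4D)}$ and $3/(32\sqrt2)>1/16$.
\end{proof}

\section{Optimality of the exponent}\label{sec:hard}

Fix $k>2$ and let $D$ be large in terms of $k$. Choose a rational number
\[
  \kappa\in\Bigl[k-\frac2{\ln D},\,k-\frac1{\ln D}\Bigr],
\]
and set $\delta=1/\kappa$. Then $1/k<\delta<1/2$.

\subsection{The test}

Define a pair $(b,x)\in\{0,1\}\times\{-1,1\}$ as follows. The bit $b$ equals $1$ with probability $\delta$, and in that case $x=1$. If $b=0$, then $x=1$ with probability $(1/2-\delta)/(1-\delta)$. Thus $x$ is uniform, and the correlation coefficient of $b$ and $x$ is
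\[
  \rho=\sqrt{\frac\delta{1-\delta}}<1,
  \qquad\text{with}\qquad
  \lambda:=\frac\rho{\sqrt{1-\rho^2}}=\frac1{\sqrt{\kappa-2}}.
\]
Both variables take two values, so $\rho$ is also their maximal correlation. From now on $(b,x)\in\{0,1\}^m\times\{-1,1\}^m$ consists of $m$ independent copies of this pair.

For $f:\{-1,1\}^m\to[0,1]$, write
\[
  Tf(b)=\E[f(x)\mid b],\qquad
  \Inf_i^{\le d}(f)=\sum_{S\ni i,\ |S|\le d}\widehat f(S)^2.
\]
Let $X,Y$ be standard Gaussians with correlation $\rho$. We use the following special case of Mossel's theorem. It needs small influences for only one of the two functions.

\begin{theorem}[{\cite[Theorem 1.14 and Proposition 1.15]{mossel}}]\label{thm:mossel}
For every $\eps>0$ there are $\tau>0$ and $d$, depending only on $\eps$ and $\delta$, with the following property. Let $h:\{-1,1\}^m\to[0,1]$ have mean $1/2$ and satisfy $\Inf_i^{\le d}(h)\le\tau$ for all $i$. If $A\subseteq\{0,1\}^m$ has $\Pr[b\in A]=Q(s)$, then
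\[
  \E[\mathbf 1_A(b)h(x)]\ge\Pr[X\ge s,\ Y\le0]-\eps.
\]
\end{theorem}

\begin{lemma}[Soundness of the test]\label{lem:test}
There are $\tau>0$ and $d$, independent of $m$, such that every $f:\{-1,1\}^m\to[0,1]$ with mean $1/2$ and $\max_i\Inf_i^{\le d}(f)\le\tau$ satisfies
\[
  \E_b\bigl[(Tf(b))^D\bigr]=O_k\Bigl(\bigl((\ln D)^{3/2}/D\bigr)^{k-2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\eta=(k\ln D)/D$ and $A=\{b:Tf(b)\ge1-\eta\}$. Then
\begin{equation}\label{eq:split}
  \E_b\bigl[(Tf(b))^D\bigr]\le\Pr[b\in A]+D^{-k}.
\end{equation}
Define $r$ by $Q(r)=4\eta$, and define $s_0\ge1$ by $\lambda(s_0+1/s_0)=r$. For large $D$ both exist, and $\sqrt2\le r\le\sqrt{2\ln D}$. We will show that $\Pr[b\in A]\le Q(s_0)$.

The function
\[
  \phi(s)=\Pr[Y\le0\mid X\ge s]=\E[Q(\lambda X)\mid X\ge s]
\]
is decreasing in $s$. By~\eqref{eq:tails}, conditioned on $X\ge s_0$ we have $X\le s_0+1/s_0$ with probability at least $1/2$. Hence $\phi(s_0)\ge Q(r)/2=2\eta$.

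Take $\tau,d$ from Theorem~\ref{thm:mossel} with $\eps=\eta Q(s_0)$. Suppose that $\Pr[b\in A]=Q(s)>Q(s_0)$, so that $s<s_0$. Applying the theorem to $h=1-f$ gives
\[
  \eta Q(s)\ge\E[\mathbf 1_A(b)(1-f(x))]
  \ge\phi(s)Q(s)-\eps\ge2\eta Q(s)-\eta Q(s_0)>\eta Q(s).
\]
This is a contradiction, so $\Pr[b\in A]\le Q(s_0)$.

It remains to estimate $Q(s_0)$. We have $s_0^2\ge(s_0+1/s_0)^2-3=(\kappa-2)r^2-3$. Also $e^{-r^2/2}\le4rQ(r)=16r\eta$ by~\eqref{eq:tails}. Therefore
\[
  Q(s_0)\le e^{-s_0^2/2}\le e^{3/2}(16r\eta)^{\kappa-2}
  =O_k\Bigl(\bigl((\ln D)^{3/2}/D\bigr)^{\kappa-2}\Bigr).
\]
Since $D^{k-\kappa}\le e^2$, we may replace $\kappa$ by $k$ in the exponent. Now apply~\eqref{eq:split}.
\end{proof}

\subsection{The reduction}

A unique game consists of a bipartite graph, regular on the left, and a permutation $\pi_e$ of $[m]$ for each edge $e$. A labeling $\sigma$ satisfies $e=(a,w)$, with $a$ on the left, if $\sigma(a)=\pi_e(\sigma(w))$. The value of the game is the largest fraction of edges that a labeling satisfies. The Unique Games Conjecture~\cite{khot}, in the form used in~\cite{kkmo}, states that for every $\zeta>0$ there is an $m$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$.

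\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $\tau,d$ from Lemma~\ref{lem:test}. Choose $\zeta$ so small that
\[
  \delta(1-D\zeta)\ge1/k
  \qquad\text{and}\qquad
  4d\zeta/\tau^2\le D^{-k}.
\]
For each right vertex $w$, introduce a table $F_w:\{-1,1\}^m\to\{0,1\}$ with $F_w(-x)=1-F_w(x)$. That is, there is one Boolean variable for each pair $\{x,-x\}$, and every table entry is a literal.

Generate a random conjunction as follows. Pick a uniform left vertex $a$ and independent uniform edges $e_j=(a,w_j)$ for $j=1,\dots,D$. Draw $b$, and then draw $x^1,\dots,x^D$ independently from the law of $x$ given $b$. The conjunction is
\[
  \bigwedge_{j=1}^D\bigl[F_{w_j}(x^j\circ\pi_{e_j})=1\bigr],
  \qquad\text{where }(x\circ\pi)_i=x_{\pi(i)}.
\]
The parameters $D,m,\delta$ are constants and $\delta$ is rational. So this distribution is uniform over a list of $M$ conjunctions, with repetitions, that can be built in polynomial time.

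Suppose that $\sigma$ satisfies a $1-\zeta$ fraction of the edges. Let $F_w(x)=1$ exactly when $x_{\sigma(w)}=1$. The conjunction holds whenever all $D$ edges are satisfied and $b_{\sigma(a)}=1$. This has probability at least $\delta(1-D\zeta)\ge1/k$.

Suppose instead that the value is at most $\zeta$, and fix any tables. For a left vertex $a$, let
\[
  f_a(x)=\E_{e=(a,w)}F_w(x\circ\pi_e).
\]
This function has mean $1/2$, and the fraction of satisfied conjunctions is $\E_a\E_b[(Tf_a(b))^D]$. Call $a$ \emph{influential} if $\Inf_i^{\le d}(f_a)>\tau$ for some $i$, and give it such an $i$ as its label. By convexity,
\[
  \tau<\E_{e=(a,w)}\Inf^{\le d}_{\pi_e^{-1}(i)}(F_w),
\]
so the influence on the right is at least $\tau/2$ for at least a $\tau/2$ fraction of the edges at $a$. Each $F_w$ has at most $2d/\tau$ coordinates with influence this large. Label $w$ with a random one, if there is any. If a $\beta$ fraction of the left vertices are influential, this labeling satisfies at least a $\beta\tau^2/(4d)$ fraction of the edges in expectation. Hence $\beta\le D^{-k}$. Applying Lemma~\ref{lem:test} to the other left vertices, the fraction of satisfied conjunctions is $O_k(((\ln D)^{3/2}/D)^{k-2})$.

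Finally, discard the conjunctions that contain a literal and its negation, and let $G$ be the conflict graph of the remaining $N$. Pairwise consistent partial assignments have a common extension. So $\alpha(G)$ is the largest number of conjunctions that can be satisfied together. If $N<M/k$, the game cannot have value $1-\zeta$, and we reject it outright. Otherwise $N\le M\le kN$, and the two cases above give the two bounds in the theorem.
\end{proof}

\section{Limits on hardness reductions}\label{sec:pcp}

The results in this section are unconditional. They use only~\eqref{eq:theta} and the fact that $\vartheta$ can be approximated in deterministic polynomial time.

\subsection{Soundness and free bits}

Consider a PCP verifier that uses $r$ random bits and reads at most $D$ bits of the proof. It has \emph{$f$ free bits} if each random string has at most $2^f$ accepting sequences of answers, and these can be listed in time polynomial in $2^f$ and the input length.

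\begin{corollary}[Soundness cannot be too small]\label{cor:pcp}
Suppose that a language has such a verifier with completeness $\gamma$ and soundness less than
\[
  \frac\gamma2\,(C_0D)^{-2^{f+1}/\gamma}.
\]
Then it can be decided deterministically in time polynomial in $2^{r+f}$ and the input length.
\end{corollary}

\begin{proof}
Form the conflict graph with one vertex for each random string and each accepting sequence of answers. It has $N\le2^{r+f}$ vertices and load at most $D$. Two sequences for the same random string conflict, so $\alpha(G)/2^r$ is the maximum acceptance probability~\cite{fglss}.

For an input in the language, $\vartheta(G)\ge\gamma2^r$. Conversely, suppose that $\vartheta(G)\ge\gamma2^{r-1}$. Then $N\ge\gamma2^{r-1}$, and $\vartheta(G)\ge N/k$ for $k=2^{f+1}/\gamma\ge2$. By~\eqref{eq:theta}, $\alpha(G)\ge\gamma2^{r-1}(C_0D)^{-k}$, so the input is in the language. Approximating $\vartheta(G)$ therefore decides membership.
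\end{proof}

For comparison, Chan~\cite{chan} gives PCPs for NP with any large constant number $f$ of free bits, $D=2^f-1$ queries, completeness arbitrarily close to $1$, and soundness arbitrarily close to $2^{f-D}$. For these parameters, the exponent in Corollary~\ref{cor:pcp} is tight up to a factor $O(\log D)$.

\subsection{Amplification by graph products}

Start with a gap problem on $n$-vertex graphs: distinguish independence density at least $2^{-f}$ from density at most $2^{-s}$, where $1\le f\le s\le\log n$. The standard amplification~\cite{bs} takes the $j$-fold product and samples about $N=n2^{sj}$ of its vertices. The resulting gap is between $\Omega(2^{-fj}N)$ and $O(n)$. Up to a constant, this gives the inapproximability factor $N/2^\ell$, where
\begin{equation}\label{eq:product}
  \log N=\log n+sj,\qquad \ell=\log n+fj.
\end{equation}
Constant $f$, together with $s=\eps\log n$ and $j=\log n$, would give $\ell=O(\sqrt{\log N})$. This cannot be achieved from graphs of small load.

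\begin{corollary}[A limit for the standard amplification]\label{cor:barrier}
Suppose that the graphs in the gap problem have load at most $D=2^{(\log n)^{1/4}}$. Either the theta function solves the gap problem in polynomial time, or the parameters in~\eqref{eq:product} satisfy
\[
  \ell=\Omega\bigl(\sqrt{\log N\log\log N}\bigr)\qquad\text{for every }j\ge1.
\]
\end{corollary}

\begin{proof}
Suppose that $s>2^{f+1}\log(C_0D)$. By~\eqref{eq:theta}, a graph of independence density at most $2^{-s}$ has $\vartheta<2^{-f-1}n$. A graph of density at least $2^{-f}$ has $\vartheta\ge2^{-f}n$. So the theta function solves the problem.

Otherwise $s=O(2^f(\log n)^{1/4})$. We claim that $s\log\log n=O(f\log n)$. If $2^f\ge\sqrt{\log n}$, this follows from $s\le\log n$. If $2^f<\sqrt{\log n}$, it follows from $s=O((\log n)^{3/4})$ and $f\ge1$. Consequently,
\[
  \ell^2\ge(\log n)^2+fj\log n=\Omega(\log N\log\log n).
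\]
This proves the bound when $\log N\le(\log n)^3$. When $\log N>(\log n)^3$, the inequality $\log N\le(j+1)\log n$ gives $\ell\ge j+1\ge(\log N)^{2/3}$, which is stronger.
\end{proof}

Thus FGLSS graphs of PCPs with polylogarithmically many queries, amplified in this way, cannot prove hardness $N/2^{O(\sqrt{\log N})}$. They stop at the order of Tulsiani's integrality gap. The corollary concerns this amplification only, and does not exclude other reductions.

\section{AI methodology}

This paper was produced by an AI system, starting from the open problems in~\cite{lovett}. The proofs have not been checked by a human referee or by a proof assistant.

\end{document}
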